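\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\HOV}{\mathrm{HOV}}
\newcommand{\HT}{\mathrm{HOV}_{tan}}
\newcommand{\It}{I_{tan}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Three Scaling Laws for Hovering Sets\\ in the Oscillators-Step System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the oscillators-step system, a weak coupling of strength $\eps$ can keep some orbits from ever hitting the step. Pazi, Zobova and Rom-Kedar showed that these hovering orbits occupy an area of order $\eps$ near a Diophantine tangent torus, in a truncated model of the return map with sinusoidal forcing. We find the asymptotic area of the hovering set for the flow itself, with a general coupling, and obtain three laws with explicit coefficients. Near a Diophantine tangent torus the area is $B|\eps|+O(\eps^2)$, and the linear law extends to every irrational rotation number for which a cohomological equation has a smooth solution. Near a non-degenerate resonant tangent torus of high order the area is $\Lambda|\eps|^{3/2}+o(|\eps|^{3/2})$. Over the entire impact zone, with no arithmetic condition, it is $A|\eps|^{1/2}+o(|\eps|^{1/2})$, where $A$ is a sum over finitely many resonances. The last two laws are proved for analytic potentials. Hovering may occur for both signs of $\eps$, and the sign that destroys it near the tangent torus may create a much larger hovering set elsewhere.
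\end{abstract}

{\small\noindent\textbf{Keywords:} Hamiltonian impact systems; pseudo-integrable systems; grazing; invariant curves; resonances

\noindent\textbf{MSC (2020):} 37J40, 37C83, 37E40, 70H08}

\tableofcontents

\section{Introduction}

A particle in a separable planar potential well moves on invariant tori, each of which projects to a rectangle in the configuration plane. A weak coupling deforms most of these tori slightly and replaces the resonant ones by chains of islands. If an obstacle is placed in the well, these small changes decide which orbits hit it.

Smooth motion interrupted by elastic reflections defines a Hamiltonian impact system (HIS). When the obstacle is an infinite wall parallel to an axis, the uncoupled HIS is integrable. Pnueli and Rom-Kedar studied its perturbations away from tangency \cite{PR18} and near tangency \cite{PR22}. When the obstacle is a step, the uncoupled HIS is pseudo-integrable: both partial energies are conserved, but the impacting level sets have genus two \cite{Becker}. The ergodic properties and resonances of such systems are studied in \cite{FRK,Fr}.

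Pazi, Zobova and Rom-Kedar \cite{PZR} derived the return map of the coupled oscillators-step system near the torus that is tangent to the step. They discovered \emph{hovering} orbits, which impact in the uncoupled system and never impact in the coupled one. Their hovering theorem \cite[Theorem 3.8]{PZR} concerns a truncated map in which the forcing is replaced by a sine. For a Diophantine rotation number, they find that the hovering set of this map is empty for small $\eps<0$, and that for small $\eps>0$ its area is
\begin{equation}\label{eq:old}
\frac{\sin\theta^w-\theta^w\cos\theta^w}{\sin(\Omega_0/2)}\,\eps+O(\eps^2),
\end{equation}
with $\Omega_0,\theta^w$ as in Section \ref{sec:setup}. The mechanism they identify is a last invariant curve that clears the step. They argue briefly that the picture carries over to the full return map. They also note that resonant islands may avoid the step, but do not analyze them.

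Here we treat the flow itself, with a general coupling, at both irrational and rational rotation numbers, and over the entire impact zone. Formula \eqref{eq:old} turns out to be the one-harmonic case of a general linear law. That law is one of three, with exponents $1/2$, $1$ and $3/2$. The exponent $1/2$ occurs on whole intervals of energies, and then the layer found in \cite{PZR} is a vanishing fraction of the hovering set.

Our lower bounds use the invariant-curve mechanism of \cite{PZR}, together with classical averaging \cite{AKN} and the small twist theorems of Moser \cite{Moser} and Ortega \cite{Ortega}. The persistence of tori inside resonant islands is well known for smooth systems \cite{MNT,BC}. The work here is to decide which orbits miss the step, in one case at a distance from the separatrices that shrinks with $\eps$, and to prove matching upper bounds. The notion of a corridor is borrowed from the Lorentz gas with infinite horizon \cite{Bleher}.

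Section \ref{sec:setup} defines the system and its parameters. Section \ref{sec:main} states the three laws, Theorems \ref{thm:lin}, \ref{thm:open} and \ref{thm:closed}. Section \ref{sec:proofs} proves them, and Section \ref{sec:disc} describes what remains open. Appendix \ref{app:A} proves two technical lemmas. Appendix \ref{app:B} works out specific potentials and shows that all three exponents occur.

\paragraph{Acronyms:} HIS, Hamiltonian impact system.

\section{Setup}\label{sec:setup}

As in \cite{Becker,PZR}, let
\[
H=H_1+H_2+\eps V_c(q_1,q_2),\qquad H_i=\tfrac12p_i^2+V_i(q_i).
\]
All potentials are $C^\infty$. We assume that $V_i(0)=0$, that $qV_i'(q)>0$ for $q\neq0$, and that $V_i\to\infty$ at both ends of its interval of definition. The particle reflects elastically from the step $\{q_1<q_1^w,\ q_2<q_2^w\}$, where $q_i^w<0$.

Put $h_i^w=V_i(q_i^w)$ and fix $h>h_1^w+h_2^w$. We work on the compact part of $\{H=h\}$ near the uncoupled energy surface. Throughout,
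\[
s=\sign\eps,\qquad \delta=\sqrt{|\eps|},
\]
and limits $\eps\to0$ are taken at fixed $s$. The letter $C$ denotes constants independent of $\eps$.

An orbit of the HIS that never touches the step is an orbit of the smooth flow of $H$. We therefore use only the smooth flow, and say that a trajectory \emph{impacts} if it meets the closed step at some positive or negative time.

Let $(\theta_i,I_i)$ be action-angle variables of $H_i$, with frequencies $\omega_i$, such that $q_i$ is even in $\theta_i$ and minimal at $\theta_i=\pi$. Let $I_i^w$ be the action of energy $h_i^w$. The closed step is then given by
\begin{equation}\label{eq:step}
I_i\ge I_i^w,\qquad |\theta_i-\pi|\le a_i(I_i),\qquad i=1,2.
\end{equation}
The functions $a_i<\pi$ are continuous, vanish at $I_i^w$, and are smooth and positive beyond it.

Write $(\theta,I)=(\theta_2,I_2)$. We label the uncoupled tori of energy $h$ by $I$, and regard $\omega_i$, $a_i$ and $\nu=\omega_2/\omega_1$ as functions of $I$. The \emph{impact zone} is
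\[
\cI=[I_2^w,\It],\qquad H_2(\It)=h-h_1^w .
\]
Near this zone we take $t=\theta_1-\pi$ as time and solve $H=h$ for $I_1$. By iso-energetic reduction \cite{AKN}, $(\theta,I)$ then moves with the Hamiltonian
\begin{equation}\label{eq:red}
\cK=-I_1=\cK_0(I)+\eps U(\theta,I,t)+O(\eps^2),\qquad \cK_0'=\nu,\quad U=V_c/\omega_1,
\end{equation}
where $V_c$ is evaluated on the uncoupled torus $I$. The function $\cK$ is even and $2\pi$-periodic in each of $\theta$ and $t$.

Let $\Sigma=\{t=0\}$ be the section at the left turning point. Its return map $G$ under the smooth flow is exact and preserves the area $d\theta\,dI$, which we denote by $|\cdot|$.

\subsection{The tangential curve and the hovering set}

Put $\nu_0=\nu(\It)$. The tangential curve $\{H_1=h_1^w\}\subset\Sigma$ is the graph of
\begin{equation}\label{eq:tan}
\It^\eps(\theta)=\It-\eps\,U(\theta,\It,0)/\nu_0+O(\eps^2).
\end{equation}
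We call $\rho=\It^\eps(\theta)-I$ the \emph{depth}. A point of $\Sigma$ has $q_1<q_1^w$ exactly when $\rho>0$.

\begin{definition}
The \emph{hovering set} $\HOV(\eps)$ consists of the points of $\Sigma$ with $H_1>h_1^w$ and $H_2>h_2^w$ whose trajectories do not impact. Its part near the tangent torus is $\HT(\eps)=\HOV(\eps)\cap\{\rho<\Delta\}$, where $\Delta>0$ is a sufficiently small constant.
\end{definition}

An uncoupled trajectory with both $H_i>h_i^w$ impacts unless it is periodic. Thus, apart from these periodic trajectories, this is the definition of \cite{PZR}, applied to the flow. The section used there is $\theta_1=0$. Half a period of the smooth flow carries it to $\Sigma$, preserving areas and the tangential curve. The counterpart of the set measured in \eqref{eq:old} is $\HT$.

\subsection{The parameters at onset}

The rotation and the twist at the tangent torus are $\Omega_0=2\pi\nu_0$ and $\tau_0=2\pi\nu'(\It)$. The phases at which this torus touches the right wall of the step form the arc
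\[
\Theta_R=\{|\theta-\pi|\le a\},\qquad a=a_2(\It)=\pi-\theta^w .
\]
Along trajectories $d\cK/dt=\partial_t\cK$, and on $\Sigma$ we have $I_1-I_1^w=\nu_0\rho\,(1+O(|\rho|+|\eps|))$. Hence $G$ has the form
\begin{equation}\label{eq:G}
\bar\theta=\theta+\Omega_0-\tau_0\rho+O(|\eps|+\rho^2),\qquad
\bar\rho=\rho+\eps f(\theta)+O(\eps^2+|\eps\rho|),
\end{equation}
with smooth remainders, where
\[
f(\theta)=-\frac1{\nu_0}\int_0^{2\pi}(\partial_tU)(\theta+\nu_0t,\It,t)\,dt .
\]
The associated cohomological equation is
\begin{equation}\label{eq:coh}
g(\theta+\Omega_0)-g(\theta)=f(\theta).
\end{equation}

Fix a torus $I_*\in\cI$ and put $\nu_*=\nu(I_*)$. For $u=\sum u_{jk}e^{i(jt+k\theta)}$, let $\langle u\rangle$ be the sum of the terms with $j+k\nu_*=0$. If $\nu_*$ is irrational, this is the mean of $u$. If $\nu_*=n/m$ in lowest terms, it is a $2\pi/m$-periodic function of $\psi=\theta-\nu_*t$. When $\nu_*$ is rational or Diophantine and $u$ is smooth, the equation
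\begin{equation}\label{eq:hom}
(\partial_t+\nu_*\partial_\theta)\chi=u-\langle u\rangle,\qquad\langle\chi\rangle=0,
\end{equation}
has a unique smooth solution. From now on $\chi$ denotes the solution for $u=U(\cdot,I_*,\cdot)$. For $I_*=\It$ we set
\begin{equation}\label{eq:g}
g(\theta)=\partial_\theta\chi(\theta,0)-\frac{U(\theta,\It,0)}{\nu_0}
=\sum_{j+k\nu_0\ne0}\frac{kU_{jk}}{j+k\nu_0}e^{ik\theta}-\frac{U(\theta,\It,0)}{\nu_0}.
\end{equation}
For Diophantine $\nu_0$ this function solves \eqref{eq:coh}. Indeed, $\nu_0g=-\partial_t\chi(\cdot,0)-\langle U\rangle$, and the derivative of $\partial_t\chi$ along the uncoupled flow is $\partial_tU$. The same holds for every irrational $\nu_0$ if $U$ is a trigonometric polynomial.

\subsection{Resonant tori and corridors}

Suppose that $\nu_*=n/m$. The uncoupled trajectories on the torus $I_*$ are the closed lines $\psi=\mathrm{const}$. By \eqref{eq:step}, such a line meets the closed step exactly when
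\[
\dist\big(\psi,\pi+\tfrac{2\pi}m\Z\big)\le a_2+\tfrac nma_1 .
\]
The remaining phases form the \emph{corridor}
\[
\dist\big(\psi,\psi_0+\tfrac{2\pi}m\Z\big)<b,\qquad
\psi_0=\pi+\frac\pi m,\qquad b=\frac{\pi-na_1-ma_2}{m}.
\]
We call the corridor \emph{open} if $b>0$ and \emph{closed} if $b<0$. At the tangent torus it is closed exactly when $m>\pi/a$. With all quantities evaluated at $I_*$, put
\[
W=\langle U\rangle,\qquad W_1=\langle\partial_IU\rangle,\qquad \mu=|\nu'|,\qquad w=\sign(\eps\nu')\,W .
\]
The functions $W$, $W_1$ and $w$ are even about every multiple of $\pi/m$.

\section{Main results}\label{sec:main}

Theorem \ref{thm:lin} treats a tangent torus with irrational rotation number. Theorem \ref{thm:open} treats open corridors, at the tangent torus or anywhere else, and gives the area of the whole hovering set. Theorem \ref{thm:closed} treats a resonant tangent torus whose corridor is closed.

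\subsection{Hovering at irrational rotation numbers}

If \eqref{eq:coh} has a continuous solution $g$, define
\[
M=\max_{\Theta_R}sg,\qquad B_s=\int_0^{2\pi}\max\big(sg(\theta)-M,\,0\big)\,d\theta .
\]
The solution is unique up to a constant, which does not affect $B_s$.

\begin{theorem}\label{thm:lin}
Let $\nu_0$ be irrational. Then $|\HT(\eps)|=O(|\eps|)$, and the following hold.
\begin{enumerate}
\item[(a)] If $\tau_0\ne0$ and \eqref{eq:coh} has a $C^\infty$ solution, then $|\HT(\eps)|=B_s|\eps|+o(|\eps|)$.
\item[(b)] If $\tau_0\ne0$ and $\nu_0$ is Diophantine, then, with $g$ given by \eqref{eq:g},
\[
|\HT(\eps)|=B_s|\eps|+O(\eps^2).
\]
This also holds when $V_1,V_2$ are both quadratic, so that $\tau_0=0$, provided $\nu_0$ is Diophantine and $\partial_I^2\langle U\rangle\ne0$ at $\It$.
\item[(c)] If \eqref{eq:coh} has a continuous solution and $sg$ attains its maximum only in the interior of $\Theta_R$, then $\HT(\eps)$ is empty for small $|\eps|$.
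\item[(d)] If \eqref{eq:coh} has no measurable solution, then $|\HT(\eps)|=o(|\eps|)$.
\end{enumerate}
\end{theorem}

Suppose that $g=g_1\cos\theta$. If $sg_1>0$, then
\begin{equation}\label{eq:one}
B_s=2|g_1|(\sin\theta^w-\theta^w\cos\theta^w),
\end{equation}
and if $sg_1<0$, part (c) applies. A forcing of unit amplitude has $2|g_1|=1/|\sin(\Omega_0/2)|$, which gives the coefficient in \eqref{eq:old}. The destruction of hovering under $\eps\to-\eps$ is not a general rule. Appendix \ref{app:B} gives an open set of couplings with $B_+,B_->0$, and another for which $\HT$ is empty for both signs. The case of two quadratic potentials in (b) was left open in \cite[Appendix B]{PZR}.

\subsection{Hovering in the entire impact zone}

For a resonant torus $I_*$ with $b\ge0$ in the interior of $\cI$, define
\begin{equation}\label{eq:A}
A_s(I_*)=4m\sqrt{\frac2\mu}\int_0^b\Big(\max_{x\le x'\le b}w(\psi_0+x')-w(\psi_0+x)\Big)^{1/2}dx .
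\end{equation}
If $I_*$ is an endpoint of $\cI$, let $A_s(I_*)$ be half of this value.

\begin{theorem}\label{thm:open}
Assume that the potentials are real analytic, and that $\nu'\ne0$ at every resonant torus in $\cI$ with $b\ge0$. Then there are finitely many such tori, and
\[
|\HOV(\eps)|=A_s|\eps|^{1/2}+o(|\eps|^{1/2}),\qquad A_s=\sum_{I_*}A_s(I_*).
\]
Each term is the contribution of a small neighborhood of its torus. Moreover, $A_++A_->0$ if and only if $W$ is non-constant on some torus with an open corridor. If no resonant torus has $b\ge0$, then $|\HOV(\eps)|=O(|\eps|)$.
\end{theorem}

No arithmetic condition is imposed on the tangent tori. An interior torus with $b>0$, $\nu'\ne0$ and non-constant $W$ persists under small changes of the energy and the potentials. Hovering of order $|\eps|^{1/2}$ therefore needs no tuning of parameters.

\subsection{Hovering at a resonance with a closed corridor}

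Let $\nu_0=n/m$ with $m>\pi/a$, and let $\tau_0\neq0$. Every uncoupled trajectory on the tangent torus now touches the step. With $g$ from \eqref{eq:g}, define the even function
\[
\gamma=g+W_1/\nu'(\It).
\]
For a critical point $\xi$ of $W$, put
\[
\kappa_\xi=\sqrt{|W''(\xi)|/\mu},\qquad
M_\xi=\max\big\{s\gamma(\xi'):\ \xi'\in(\xi+\tfrac{2\pi}m\Z)\cap\Theta_R\big\}.
\]
Define a region in the $(u,v)$ plane by
\[
D_\xi=\begin{cases}
\big\{\sqrt{u^2+v^2}<-M_\xi\big\}&\text{if $\xi$ is a local minimum of $w$},\\[2pt]
\big\{u<-\sqrt{v^2+\max(M_\xi,0)^2}\big\}&\text{if $\xi$ is a global maximum of $w$},\\[2pt]
\emptyset&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:closed}
In this situation, assume that the potentials are real analytic and that
\begin{enumerate}
\item[(i)] the critical points of $W$ are non-degenerate, and none is an endpoint of $\Theta_R$;
\item[(ii)] the point of global maximum of $w$ is unique up to the symmetries $\psi\mapsto-\psi$ and $\psi\mapsto\psi+2\pi/m$.
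\end{enumerate}
Then
\[
|\HT(\eps)|=\Lambda_s|\eps|^{3/2}+o(|\eps|^{3/2}),\qquad
\Lambda_s=\sum_\xi\frac{\operatorname{area}\big(D_\xi\cap\{u>-s\gamma(\xi)\}\big)}{\kappa_\xi},
\]
where the sum runs over all critical points of $W$ on the circle.
\end{theorem}

The two kinds of terms come from the cores of the islands and from rotational orbits just outside the outermost separatrix.

\section{Proofs of the hovering laws}\label{sec:proofs}

We first describe where impacts occur and confine the hovering set to thin strips. We then collect the tools that produce invariant curves, and prove the three theorems in turn.

\subsection{Impacts and localization}

\begin{lemma}\label{lem:hole}
Let $(\theta,\rho)\in\Sigma$, with $|\rho|$ and $|\eps|$ small.
\begin{enumerate}
\item[(a)] If $\rho>0$ and $|\theta-\pi|<a-C(\rho+|\eps|)$, then the point lies in the step.
\item[(b)] If its trajectory meets the closed step at a time $|t|\le\pi$, then $\rho\ge0$ and $\dist(\theta,\Theta_R)\le C(\sqrt\rho+|\eps|)$.
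\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:step}, since $a_2(I)=a+O(|\rho|+|\eps|)$.

For (b), note that $p_1$ has the sign of $t$ for $|t|<\pi$. So $q_1$ is smallest at $t=0$, and an impact requires $\rho\ge0$. Then $q_1^w-q_1(0)=O(\rho)$. Near $q_1^w$ the acceleration $-V_1'+O(\eps)$ is bounded below by a positive constant, so $q_1\le q_1^w$ only for $|t|\le C\sqrt\rho$. During this time $\theta$ changes by $O(\sqrt\rho)$ and $I$ by $O(\eps)$. Now apply \eqref{eq:step} at the moment of impact.
\end{proof}

For $I_*\in\cI$, define a target $\cT$ in the $(t,\theta)$ torus. If $I_*$ is interior, $\cT$ is the open rectangle $\{|t|<a_1,\ |\theta-\pi|<a_2\}$. If $I_*=\It$, it is the segment $\{t=0,\ |\theta-\pi|<a_2\}$. If $I_*=I_2^w$, it is the segment $\{|t|<a_1,\ \theta=\pi\}$.

Lines of slope $\nu_*$ are transverse to both segments. Hence \eqref{eq:step} and the continuity of $a_i$ give the following criterion.
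\begin{quote}
$(*)$ Let a piece of a line of slope $\nu_*$ cross $\cT$. Then a trajectory impacts if it follows this piece closely enough, with $I-I_*$ and $\eps$ small and with both $H_i>h_i^w$.
\end{quote}

\begin{lemma}\label{lem:loc}
Every $I_*\in\cI$ has a neighborhood in which, for small $|\eps|$, the points of $\HOV(\eps)$ satisfy:
\begin{enumerate}
\item[(a)] $\min_i(H_i-h_i^w)\le C|\eps|$, if $\nu_*$ is irrational or the corridor is closed;
\item[(b)] $|I-I_*|\le C\delta$, if $\nu_*$ is rational and $\nu'(I_*)\ne0$.
\end{enumerate}
In particular, if (a) applies to $\It$, then $\HT(\eps)\subset\{0<\rho\le C|\eps|\}$.
\end{lemma}

\begin{proof}
(a) Every line of slope $\nu_*$ crosses $\cT$. By compactness, the time needed and the closeness required in $(*)$ are uniform in the initial phase. In bounded time the $H_i$ change by $O(\eps)$. So the trajectory impacts if initially both $H_i-h_i^w>C|\eps|$, with $C$ large.

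(b) Let $d=|I-I_*|$ be small and larger than $C\delta$. During the time $16\pi/(\mu d)$ the action changes by $O(|\eps|/d)$, which is less than $d/2$ if $C$ is large. Thus both inequalities $H_i>h_i^w$ persist, also when $I_*$ is an endpoint. The speed $d\psi/dt=\nu(I)-\nu_*+O(\eps)$ has modulus between $\mu d/4$ and $2\mu d$, so $\psi$ makes two full turns. At some time $t\in2\pi m\Z$ we therefore have $\theta=\pi+O(d)$. The trajectory then follows the line through the center of $\cT$, and $(*)$ applies.
\end{proof}

\subsection{Normal forms and invariant curves}

An embedding of the annulus $S^1\times[-1,1]$ into the cylinder has the \emph{intersection property} if every Jordan curve that goes around the annulus meets its image. The maps below have this property, because $G$ is exact and area preserving. We use two known results. In both, an invariant curve means a Jordan curve that goes around the annulus.

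\begin{theorem}[Moser \cite{Moser}, Ortega \cite{Ortega}]\label{thm:twist}
Consider smooth embeddings with the intersection property.
\begin{enumerate}
\item[(a)] There are $\ell\in\mathbb N$ and $\eta_0>0$ such that, for every $\beta\in\mathbb R$ and $0<|\sigma|\le1$, a map
\[
\bar x=x+\beta+\sigma(r+u_1(x,r)),\qquad \bar r=r+\sigma u_2(x,r),\qquad\|u_i\|_{C^\ell}<\eta_0,
\]
has an invariant curve.
\item[(b)] Let $\beta/2\pi$ be irrational, and let
\[
\bar x=x+\beta+\sigma l_1(x,r)+O(\sigma^2),\qquad\bar r=r+\sigma l_2(x,r)+O(\sigma^2)
\]
be smooth in $(x,r,\sigma)$. If $\int_0^{2\pi}\partial_rl_1\,dx\ne0$ for all $r$, then there is an invariant curve for all small $\sigma>0$.
\end{enumerate}
\end{theorem}

The next lemma is classical averaging, in the form we need. It is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:nf}
Let $\nu_*$ be rational or Diophantine, and let $N\ge3$. There is a smooth Hamiltonian change of variables, $2\pi$-periodic in $t$,
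\[
\theta=\phi+O(\eps),\qquad I=I_*+K-\eps\,\partial_\theta\chi(\phi,t)+O(|\eps K|+\eps^2),
\]
which brings \eqref{eq:red} to the form
\[
\cK_0(I_*+K)+\eps Z(\phi-\nu_*t,K,\eps)+\eps R(\phi,K,t,\eps).
\]
The Taylor series of $R$ in $(K,\eps)$ contains only monomials $K^i\eps^j$ with $i+2j\ge N$. The function $Z$ is a polynomial in $(K,\eps)$ with the following properties.
\begin{enumerate}
\item[(a)] If $\nu_*$ is Diophantine, $Z$ does not depend on the angle. If also $\cK_0$ is linear, then $Z|_{\eps=0}$ is a Taylor polynomial of $\langle U\rangle(I_*+K)$.
\item[(b)] If $\nu_*=n/m$, then $Z$ is even and $2\pi/m$-periodic in the angle, and $Z=W+KW_1+O(K^2+|\eps|)$.
\end{enumerate}
\end{lemma}

For $I_*=\It$, equations \eqref{eq:tan} and \eqref{eq:g} give, on $\Sigma$,
\begin{equation}\label{eq:depth}
\rho=-K+\eps g(\phi)+O(|\eps K|+\eps^2).
\end{equation}

At a resonance with $\varsigma=\sign\nu'(I_*)\ne0$, put $K=\delta y$ and, from now on, $\psi=\phi-\nu_*t$. For bounded $y$ and in the slow time $\varsigma\delta t$, the pair $(\psi,y)$ moves with the Hamiltonian $\cN_\delta+O(\delta^N)$, where
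\begin{equation}\label{eq:N}
\cN_\delta(\psi,y)=\frac\mu2y^2+w(\psi)+\varsigma\delta\Big(\frac{\nu''}6y^3+sW_1(\psi)y\Big)+O(\delta^2).
\end{equation}
The function $\cN_\delta$ is autonomous, smooth in $(\psi,y,\delta)$, and even and $2\pi/m$-periodic in $\psi$. Thus $G^m$ differs from the time-$2\pi m\varsigma\delta$ map of $\cN_\delta$ by $O(\delta^N)$, with all derivatives. At the $j$th return to $\Sigma$ we have $\phi=\psi+2\pi jn/m$.

Regular closed level curves of $\cN_\delta$ are called \emph{librations} if they are contractible and \emph{rotations} otherwise. We write $T(E)$ for the period of such a curve of energy $E$. The next lemma, also proved in Appendix \ref{app:A}, allows the curves to approach a critical point at a polynomial rate.

\begin{lemma}\label{lem:bar}
Given $L\ge1$, the following holds for every sufficiently large $N$ and all small $\delta$. Let an annulus in $\{|y|\le L\}$ be filled by closed level curves $\cN_\delta=E$, $|E-E_0|\le\delta^L$. Suppose that on it
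\[
|\nabla\cN_\delta|\ge\delta^L,\qquad T(E)\le L\log(1/\delta),\qquad |T'(E_0)|\ge\delta^L .
\]
Then $G^m$ has an invariant curve that goes around this annulus.
\end{lemma}

Analyticity enters as follows. If $W$ is analytic and non-constant, it has finitely many critical points. Along a maximal family of librations of $\cN_0$ the period is analytic in $E$. It tends to infinity at the outer end of the family, where the curves approach a critical point. So $T$ is not constant, and $T'$ has only isolated zeros.

\subsection{Hovering orbits for irrational rotation numbers}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The bound $O(|\eps|)$ follows from Lemma \ref{lem:loc}(a). Put $r=\rho/|\eps|$, so that hovering points have $0<r\le C$. Let $S_jf$, $j\in\Z$, be the Birkhoff sums of $f$ over the rotation by $\Omega_0$. By \eqref{eq:G}, for fixed $j$,
\begin{equation}\label{eq:skew}
G^j(\theta,r)\longrightarrow\big(\theta+j\Omega_0,\ r+sS_jf(\theta)\big)\quad\text{as }\eps\to0,
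\end{equation}
uniformly for bounded $r$. Suppose that $(\theta,r)$ hovers along a sequence $\eps\to0$. Then Lemma \ref{lem:hole}(a) gives
\begin{equation}\label{eq:nec}
r+sS_jf(\theta)\le0\quad\text{whenever }\theta+j\Omega_0\in\operatorname{int}\Theta_R .
\end{equation}
Let $X$ be the set of points with $0<r\le C$ that satisfy \eqref{eq:nec}. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
\limsup_{\eps\to0}|\HT(\eps)|/|\eps|\le\operatorname{area}X .
\end{equation}

\emph{Part (d).} We use the supremum construction of Gottschalk and Hedlund \cite{GH}. Let $F(\theta)=\sup_{j\in\Z}sS_jf(\theta)$. The visits of a rotation orbit to $\operatorname{int}\Theta_R$ have bounded gaps, so $F(\theta)<\infty$ whenever $(\theta,r)\in X$. Also $F(\theta)=sf(\theta)+F(\theta+\Omega_0)$. If $X$ had positive area, ergodicity would make $F$ finite almost everywhere, and $-sF$ would be a measurable solution of \eqref{eq:coh}. So $X$ has zero area.

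\emph{Part (c).} Now $S_jf(\theta)=g(\theta+j\Omega_0)-g(\theta)$. Choose $\eta>0$ such that $sg\le M-3\eta$ outside $\operatorname{int}\Theta_R$, and a closed arc in $\operatorname{int}\Theta_R$ on which $sg\ge M-\eta$. Every rotation orbit visits this arc within a bounded number of steps. By Lemma \ref{lem:hole}(a), a hovering point has $sg(\theta)\le M-2\eta$ when $|\eps|$ is small. By \eqref{eq:skew}, at its visit to the arc it has $r\ge\eta-o(1)>0$. It then lies in the step, a contradiction.

\emph{Part (a).} Rotation orbits are dense, so \eqref{eq:nec} says that $r\le sg(\theta)-M$. Hence $\operatorname{area}X\le B_s$, and \eqref{eq:fatou} is the required upper bound.

For the lower bound put $z=sg(\theta)-r$. By \eqref{eq:G} and \eqref{eq:coh}, for bounded $z$ the map $G$ becomes
\[
\bar\theta=\theta+\Omega_0+|\eps|\big(\tau_0z+l(\theta)\big)+O(\eps^2),\qquad\bar z=z+O(\eps),
\]
for some smooth $l$. This map is smooth in $(\theta,z,|\eps|)$. Fix a small $\eta>0$. For small $|\eps|$, Theorem \ref{thm:twist}(b) gives one invariant curve in $M+\eta\le z\le M+2\eta$ and another in $\max sg+1\le z\le\max sg+2$.

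Between these curves, $\rho\ge0$ implies $sg(\theta)\ge M+\eta$, which keeps $\theta$ at a fixed distance from $\Theta_R$. By Lemma \ref{lem:hole}(b), no orbit in this invariant annulus impacts. So all points with $0<r<sg(\theta)-M-2\eta$ hover. Let $\eta\to0$.

\emph{Part (b).} Apply Lemma \ref{lem:nf} with $N$ large. On a strip $|K|\le C|\eps|$ we obtain
\begin{equation}\label{eq:dio}
\bar\phi=\phi+\Omega(K)+O(\eps^{12}),\qquad\bar K=K+O(\eps^{12})
\end{equation}
in $C^\ell$, where $\Omega=2\pi\partial_K(\cK_0+\eps Z)$ has bounded derivatives. Under either twist hypothesis, $|\Omega'|\ge|\eps|/C$. By \eqref{eq:depth},
\[
\rho=-K+|\eps|sg(\phi)+O(\eps^2),\qquad\theta=\phi+O(\eps).
\]
We show that $\HT(\eps)$ differs by area $O(\eps^2)$ from the set $\{|\eps|M<K<|\eps|sg(\phi)\}$, whose area is $B_s|\eps|$.

For the upper bound, discard those $K$ for which $\Omega(K)/2\pi$ is within $|\eps|^5$ of a fraction with denominator at most $1/|\eps|$. There are $O(\eps^{-2})$ such fractions, so the discarded values have measure $O(\eps^2)$. For any other $K$, Dirichlet's theorem gives a reduced fraction $p/q$ with
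\[
q\le|\eps|^{-5},\qquad|\Omega(K)/2\pi-p/q|\le|\eps|^5/q,
\]
and necessarily $q>1/|\eps|$. So the first $q$ iterates of the rotation by $\Omega(K)$ are $O(\eps)$-dense. Over $q$ steps, the remainders in \eqref{eq:dio} move both coordinates by $O(q^2\eps^{12})=O(\eps^2)$.

Some iterate therefore satisfies the angle condition of Lemma \ref{lem:hole}(a) and lies within $O(\eps)$ of a point of $\Theta_R$ where $sg=M$. Its depth is $-K+|\eps|M+O(\eps^2)$. For a hovering orbit this cannot be positive, so $K\ge|\eps|M-O(\eps^2)$.

For the lower bound, substitute $K=K_0+\eps^2r$ in \eqref{eq:dio}. The twist $\sigma=\eps^2\Omega'(K_0)$ satisfies $|\sigma|\ge|\eps|^3/C$, and all other non-constant terms are $O(\eps^4)$. By Theorem \ref{thm:twist}(a), every strip $|K-K_0|\le\eps^2$ contains an invariant curve. Take one with $K_0=|\eps|M+(C_1+1)\eps^2$, where $C_1$ is chosen below, and one with $K_0=|\eps|(\max sg+1)$. Since $g$ is Lipschitz, between the two curves we have
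\[
\rho\le C_2|\eps|\dist(\theta,\Theta_R)+(C_2-C_1)\eps^2 .
\]
By Lemma \ref{lem:hole}(b), an impact would require
\[
0\le\rho\le C_3|\eps|\sqrt\rho+(C_3-C_1)\eps^2 .
\]
Here $C_2$ and $C_3$ do not depend on $C_1$, and the inequality has no solution when $C_1>C_3+C_3^2/4$. Thus every point with $\rho>0$ and $K>|\eps|M+(C_1+2)\eps^2$ hovers.
\end{proof}

\subsection{Hovering orbits in open corridors}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The sum $a_1+a_2$ has a positive minimum on $\cI$, and $\nu$ is bounded above and away from zero. Hence $na_1+ma_2\le\pi$ allows only finitely many fractions $n/m$. For each fraction, the tori with $b\ge0$ form a closed set, which is discrete because $\nu'\ne0$ on it. So there are finitely many such tori.

Cover $\cI$ by finitely many of the neighborhoods in Lemma \ref{lem:loc}. Apart from a set of area $O(|\eps|)$, the hovering set lies in the strips $|I-I_*|\le C\delta$ around the tori with $b\ge0$. This proves the last assertion of the theorem.

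Fix one of these tori. We use the coordinates $(\psi,y)$ of \eqref{eq:N} at $t=0$, in which the strip is bounded and the area element is $\delta\,d\psi\,dy$. If $I_*$ is an endpoint of $\cI$, the conditions $H_i>h_i^w$ select, in the limit $\delta\to0$, one sign of $y$. In that case we consider only points with this sign.

Let $\mathcal L$ be the union of the librations of $\cN_0=\frac\mu2y^2+w$ that lie entirely over the corridor. We claim that the indicator function of $\HOV(\eps)$ converges almost everywhere to that of $\mathcal L$. We may ignore the line $y=0$, the critical levels of $\cN_0$, and the finitely many librations that turn exactly at an edge of the corridor.

Take a remaining point outside $\mathcal L$. Its $\cN_0$-orbit passes over a phase outside the closure of the corridor, and the line with that phase crosses $\cT$. (If $b=0$, this is true of all but finitely many phases.) We may choose the passage so that $y$ has its initial sign. Indeed, $y$ does not vanish on a rotation, and each half of a libration covers the same phases. For small $\delta$ the true trajectory follows this orbit for the finite slow time required. In the next few periods $2\pi m$ its phase changes by $O(\delta)$, and it impacts by $(*)$.

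Now take a point of $\mathcal L$. Choose a slightly larger libration that still lies over the corridor and has $T'\ne0$. For small $\delta$, Lemma \ref{lem:bar} gives a nearby invariant curve of $G^m$. It bounds an invariant disc that contains the point. During one period $2\pi m$ the phase $\psi$ changes by $O(\delta)$. So for all time $\psi$ stays in a fixed compact subset of the corridor, and $I=I_*+O(\delta)$. By \eqref{eq:step} and the continuity of $a_i$, the trajectory does not impact. This proves the claim.

By dominated convergence, the contribution of $I_*$ is $\delta\operatorname{area}\mathcal L+o(\delta)$. At an endpoint it is half of this, since $\mathcal L$ is symmetric in $y$.

The corridor consists of $m$ congruent arcs, and $w$ is even about the center of each. Therefore, up to a null set, a point $(\psi_0\pm x,y)$ with $0\le x<b$ belongs to $\mathcal L$ exactly when
\[
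\frac\mu2y^2+w(\psi_0+x)<\max_{x\le x'\le b}w(\psi_0+x').
\]
Integration gives \eqref{eq:A}.

Finally, $A_s(I_*)=0$ exactly when $w$ is non-increasing on $[\psi_0,\psi_0+b]$. For $b>0$, this holds for both signs only if $W$ is constant on that interval, and hence everywhere by analyticity.
\end{proof}

\subsection{Hovering orbits when the corridor is closed}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
\emph{Coordinates.} By \eqref{eq:N}, $\cN_\delta$ is minimal in $y$ at $y_\delta(\psi)=-s\delta W_1/\nu'+O(\delta^2)$. Taylor's formula at this minimum gives
\[
\cN_\delta=\frac\mu2Y^2+w_\delta(\psi),\qquad Y=(y-y_\delta)(1+O(\delta)),\qquad w_\delta=w+O(\delta^2),
\]
with smooth remainders. The function $w_\delta$ is even and $2\pi/m$-periodic. On $\Sigma$, equation \eqref{eq:depth} becomes
\begin{equation}\label{eq:depthY}
\rho=-\delta Y(1+O(\delta))+\delta^2s\gamma(\phi)+O(\delta^3).
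\end{equation}
Each critical point $\xi$ of $w$ continues to a critical point $\xi_\delta$ of $w_\delta$. Near it put $Y=-\delta u$ and $\phi=\xi_\delta+\delta v/\kappa_\xi$. For bounded $(u,v)$,
\begin{equation}\label{eq:uv}
\cN_\delta=w_\delta(\xi_\delta)+\frac\mu2\delta^2(u^2\pm v^2)+O(\delta^3),\qquad
\rho=\delta^2\big(u+s\gamma(\xi)\big)+O(\delta^3),
\end{equation}
with the plus sign at minima and the minus sign at maxima. The area element is $\delta^3\kappa_\xi^{-1}(1+O(\delta))\,du\,dv$.

It therefore suffices to prove two facts. The hovering set lies in bounded parts of these $(u,v)$ planes. On such parts, the set of non-impacting points converges in measure to $D_\xi$.

\emph{Periods.} Put $J=\partial y/\partial Y$, so that $J=1+O(\delta)$ in $C^1$. Then
\[
T(E)=\oint\frac{J\,d\psi}{\mu Y},\qquad Y^2=\frac2\mu\big(E-w_\delta(\psi)\big).
\]
The critical points of $w$ are non-degenerate. So, if $E$ is bounded and at distance at least $\delta^3$ from the critical values, then $T=O(\log(1/\delta))$ and $|\nabla\cN_\delta|\ge\delta^2$ on the curve. For rotations with bounded $Y>0$,
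\[
T'(E)=-\int_0^{2\pi}\frac{J-Y\partial_YJ}{\mu^2Y^3}\,d\psi\le-\frac1C .
\]

Near a non-degenerate minimum, $T$ is smooth in $\delta$ and in $E-w_\delta(\xi_\delta)\ge0$. For $\delta=0$ it is analytic and non-constant. Hence $|\partial_E^kT|\ge1/C$ near the minimum, for some $k\ge1$ and all small $\delta$. Taking finite differences of $T'$, we see that every energy interval of length $\eta\delta^2$ there contains a point with $|T'|\ge(\eta\delta^2)^{k-1}/C$.

Thus Lemma \ref{lem:bar} applies, with one $L\ge3$ independent of $N$, to all the curves used below. We fix $N$ large.

\emph{Localization.} By Lemma \ref{lem:loc}(a), a non-impacting orbit has $\rho\le C\delta^2$ at each of its points near the tangent torus. By \eqref{eq:depthY}, it satisfies
\begin{equation}\label{eq:floor}
Y\ge-C\delta
\end{equation}
at every return with bounded $y$. A point of $\HT$ also has $\rho>0$, so $|Y|\le C\delta$ there.

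Let $\beta=|w'(\phi)|$ at such a point. The vector field of $\cN_\delta$ there has size $O(\beta+\delta)$. For slow times up to a small constant $t_1$, in either direction, the velocity of $y$ is therefore $-w'(\phi)+O(t_1\beta+\delta)$. In one of the two directions, $y$ decreases by at least $t_1\beta/2-O(\delta)$. Then \eqref{eq:floor} gives $\beta=O(\delta)$. So $\phi$ is within $O(\delta)$ of a critical point, and $(u,v)$ is bounded.

\emph{Orbits that impact.} As $\delta\to0$, the slow motion of $(u,v)$ converges to a linear flow along the curves $u^2\pm v^2=\mathrm{const}$. Suppose that the linear orbit of a point reaches $u>-M_\xi$. The next $m$ returns of the true orbit visit the neighborhoods of all points of $\xi+\frac{2\pi}m\Z$, while $(u,v)$ changes by $O(\delta)$. By (i), the point that realizes $M_\xi$ is interior to $\Theta_R$. There $\rho>0$ by \eqref{eq:uv}, and the orbit impacts by Lemma \ref{lem:hole}(a).

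At a minimum of $w$, this excludes all points with $\sqrt{u^2+v^2}>-M_\xi$. At a maximum, off the lines $u=\pm v$, the coordinate $u$ is unbounded above along the orbit unless $u<-|v|$. In that case its largest value is $-\sqrt{u^2-v^2}$. So, at minima and at global maxima, almost every point outside $D_\xi$ impacts for small $\delta$.

Let $\xi$ be a local maximum that is not global. Discard the points whose energy is within $\delta^3$ of a critical value. By \eqref{eq:uv}, their area in a bounded part of the $(u,v)$ plane tends to zero. Every other point has energy below $\max w_\delta$, so it lies on a libration. This libration extends over a neighboring minimum of $w$, where it reaches $Y\le-1/C$. Its period is $O(\log(1/\delta))$. By Gronwall's inequality, the true orbit follows it for a full period with error $O(\delta^{N-L_1})$, where $L_1$ does not depend on $N$. This violates \eqref{eq:floor}, so the orbit impacts.

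\emph{Orbits that do not impact.} Let $\xi$ be a minimum and $(u,v)\in D_\xi$. Choose $r_1,r_2$ with $\sqrt{u^2+v^2}<r_1<r_2<-M_\xi$. Lemma \ref{lem:bar} gives an invariant curve of $G^m$ between the circles of radii $r_1$ and $r_2$. Since $\cN_\delta$ changes by $O(\delta^N)$ during $m$ returns, every return of the orbit lies near a translate $\xi'$ of $\xi$ and has $u\le r_2+o(1)$. If $\xi'\in\Theta_R$, then $\rho<0$ by \eqref{eq:uv}. Otherwise $\theta$ is at a fixed distance from $\Theta_R$. In both cases Lemma \ref{lem:hole}(b) excludes an impact.

Finally, let $\xi$ be a global maximum and $(u,v)\in D_\xi$. By (ii) and the symmetries of $w_\delta$, $\gamma$ and $\Theta_R$, all global maxima $\xi'$ of $w$ satisfy
\[
w_\delta(\xi'_\delta)=\max w_\delta,\qquad M_{\xi'}=M_\xi .
\]
Choose $e$ with $\max(M_\xi,0)^2<e<u^2-v^2$. Lemma \ref{lem:bar} gives invariant curves of $G^m$ near the two rotations with $Y>0$ and energies $\max w_\delta+\frac\mu2\delta^2e$ and $\max w+1$. The point lies between them. So every return of its orbit has bounded $Y>0$ and
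\[
\cN_\delta\ge\max w_\delta+\frac\mu2\delta^2(e-o(1)).
\]
Consider a return with $\rho\ge0$. Then $Y=O(\delta)$ by \eqref{eq:depthY}. The last inequality places $\phi$ within $O(\delta)$ of a global maximum $\xi'$, and gives $u\le-\sqrt e+o(1)$. Since $\sqrt e>M_{\xi'}$ and $\rho\ge0$, equation \eqref{eq:uv} shows that $\xi'\notin\Theta_R$. Again Lemma \ref{lem:hole}(b) excludes an impact.
\end{proof}

\section{Discussion}\label{sec:disc}

The area of the hovering set depends on how the coupling steers orbits past the step. At a non-resonant tangent torus, it bends the left edge of the projected tori by an amount of order $\eps$, with profile $g$. In an open corridor, it locks the relative phase of the oscillators and traps an island of width $|\eps|^{1/2}$. When the corridor is closed, the resonance drives most orbits into the step. What remains are regions of height $|\eps|$ and width $|\eps|^{1/2}$ near the periodic orbits.

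Some cases are not settled. If \eqref{eq:coh} has a measurable solution but no smooth one, we obtain only upper bounds. For a tangent torus with $b=0$, or a closed resonance that violates the hypotheses of Theorem \ref{thm:closed}, we obtain only $o(|\eps|^{1/2})$ and $O(|\eps|)$, respectively. We have assumed more regularity than the $C^r$ setting of \cite{PZR}. Our estimates hold at a fixed energy and do not describe the crossover between the three laws as $h$ approaches a resonant value.

The proofs never follow an orbit beyond its first impact. They therefore do not decide the question raised in \cite{PZR} of whether impacting orbits can cross the whole impact zone.

\appendix

\section{Details of the normal form and the invariant curves}\label{app:A}

\subsection{Proof of Lemma \ref{lem:nf}}

Start with $(\phi,K)=(\theta,I-I_*)$ and write the Hamiltonian as $\cK_0+\eps P$. Give the monomial $K^i\eps^j$ the weight $i+2j$. Suppose that the terms of $P$ of weight below $k$ depend on the angles only through $\phi-\nu_*t$. Let $u_k$ be the part of weight $k$, and let $\chi_k$ solve \eqref{eq:hom} for $u=u_k$, coefficient by coefficient.

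Let $\Phi^\lambda$ be the flow of the Hamiltonian $\eps\chi_k$ with $t$ frozen. The substitution $\Phi^1$ gives the new Hamiltonian
\[
(\cK_0+\eps P)\circ\Phi^1-\eps\int_0^1(\partial_t\chi_k)\circ\Phi^\lambda\,d\lambda .
\]
In the new $P$, the term $u_k$ is replaced by $u_k-(\partial_t+\nu_*\partial_\phi)\chi_k=\langle u_k\rangle$. All other new terms have weight at least $k+1$. Indeed, the bracket of $\chi_k$ with $\cK_0-\nu_*K$ gains a factor $K$, and each other bracket gains a factor $\eps$ and loses at most one factor $K$.

Performing the steps $k=0,\dots,N-1$ gives the normal form. Since $\chi_0=\chi$ and every later $\chi_k$ vanishes at $K=\eps=0$, the change of variables has the stated expansion.

If $\cK_0$ is linear, all the other new terms of $P$ are divisible by $\eps$. This gives the second assertion in (a).

For (b), the part of weight zero averages to $W$. After the first step, the part of weight one is $K(\partial_IU-\nu'\partial_\phi\chi)$, which averages to $KW_1$. Finally, $\cK$ is even under $(\phi,t)\mapsto(-\phi,-t)$. If $u_k$ is even, then $\chi_k$ is odd, and the new Hamiltonian is again even. Hence $Z$ is even in the angle. \qed

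\subsection{Proof of Lemma \ref{lem:bar}}

Let $\Phi^\lambda$ now denote the flow of $\cN_\delta$. Let $z(E)$ be a transversal to the level curves with $z'=\nabla\cN_\delta/|\nabla\cN_\delta|^2$ and $\cN_\delta(z(E))=E$. We parametrize the annulus by
\[
(x,E)\longmapsto\Phi^{xT(E)/2\pi}(z(E)),\qquad x\in S^1 .
\]

We claim that $T$, this chart and its inverse have $C^{\ell+2}$ norms bounded by a power of $1/\delta$ that does not depend on $N$. For small $\delta$, the $C^2$ norm of $\cN_\delta$ on $|y|\le L+1$ exceeds that of $\cN_0$ by at most $1$. Gronwall's inequality then gives such a bound for the derivatives of $\Phi^\lambda$ when $|\lambda|\le2L\log(1/\delta)$. The lower bound on $|\nabla\cN_\delta|$ gives it for $z(E)$, and also for the return time $T(E)$ by the implicit function theorem. The chart has Jacobian $\pm T/2\pi$. This is bounded away from zero, because the periods of a Lipschitz vector field are. The claim follows.

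Hence there is $L_2$, independent of $N$, such that on $|E-E_0|\le\delta^L/2$ the map $G^m$ reads
\[
\bar x=x+\delta\,\Omega(E)+O(\delta^{N-L_2}),\qquad\bar E=E+O(\delta^{N-L_2})
\]
in $C^\ell$. Here $\Omega=\pm4\pi^2m/T$ satisfies
\[
\|\Omega\|_{C^{\ell+2}}\le\delta^{-L_2},\qquad|\Omega'(E_0)|\ge\delta^{L+1}.
\]

Substitute $E=E_0+\eta r$, with $\eta=\delta^{L+L_2+2}$ and $|r|\le1$, and put $\sigma=\delta\eta\,\Omega'(E_0)$. The nonlinear part of $\delta\,\Omega$ is $O(\delta^{1-L_2}\eta^2)=O(\delta|\sigma|)$. The remainders are $O(\delta^{N-L_2}/\eta)$, which is $o(|\sigma|)$ for large $N$. Theorem \ref{thm:twist}(a) gives the invariant curve. \qed

\section{Coefficients for specific potentials}\label{app:B}

Take the Tan potentials used in \cite{PZR},
\[
V_i=\frac{\varpi_i^2}{2\alpha_i^2}\tan^2(\alpha_iq_i),\qquad\alpha_i,\varpi_i>0,
\]
and put $x_i=\sin(\alpha_iq_i)/\alpha_i$. Along the uncoupled flow $\dot x_i^2=2H_i-\omega_i^2x_i^2$, where $\omega_i^2=\varpi_i^2+2\alpha_i^2H_i$. Hence
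\[
x_i=r_i\cos\theta_i,\qquad r_i=\sqrt{2H_i}/\omega_i,\qquad a_i<\pi/2,\qquad\nu'>0 .
\]
Let $P_k$ be the Chebyshev polynomials. With $\omega_1,r_1,r_2$ frozen at their values on the tangent torus, define the analytic coupling
\[
V_{jk}=\omega_1P_j(-x_1/r_1)P_k(x_2/r_2).
\]
On that torus it gives $U=\cos jt\cos k\theta$. If $j\ne k\nu_0$, then \eqref{eq:g} gives
\begin{equation}\label{eq:gjk}
g(\theta)=\frac{j^2}{\nu_0(k^2\nu_0^2-j^2)}\cos k\theta .
\end{equation}

\paragraph{The exponents $1$ and $1/2$.} For $V_c=x_1x_2$ we get
\[
g=g_1\cos\theta,\qquad g_1=\frac{r_1r_2}{\omega_2(1-\nu_0^2)}.
\]
So for every irrational $\nu_0$, the linear law holds with the coefficient \eqref{eq:one} when $\eps g_1>0$, and $\HT$ is empty when $\eps g_1<0$.

For all sufficiently large $h$ we have $\nu(I_2^w)<1<\nu_0$, so the torus with $\nu=1$ lies inside the impact zone. Its corridor is open, since $b=\pi-a_1-a_2>0$. On this torus $W=-\frac{r_1r_2}{2\omega_1}\cos\psi$, and on all other resonant tori $W=0$. Theorem \ref{thm:open} gives $A_-=0$ and
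\[
A_+=4\sqrt{\frac{r_1r_2}{\omega_1\nu'}}\int_0^b\sqrt{\cos x-\cos b}\,dx>0,
\]
with all quantities evaluated where $\nu=1$. Since $g_1<0$ here, at irrational $\nu_0$ a small positive $\eps$ destroys hovering near the tangent torus $\It$ and creates a hovering set of area $A_+\sqrt\eps\,(1+o(1))$.

\paragraph{Both signs, or neither.} Let $\nu_0$ be Diophantine. By \eqref{eq:gjk}, combinations of the $V_{1k}$ realize every even trigonometric polynomial of zero mean as $g$. If $g$ attains its maximum and its minimum only outside $\Theta_R$, then $B_+,B_->0$. If it attains both only in $\operatorname{int}\Theta_R$, then $\HT$ is empty for both signs. Both kinds of polynomial exist, by uniform approximation. Both properties persist under $C^r$-small changes of $V_c$, for large $r$, by \eqref{eq:g}.

\paragraph{The exponent $3/2$.} Choose $h$ and $q_2^w$ so that $\nu_0=n/m$, $m>\pi/a$ and $m\theta^w\notin\pi\Z$. Take $V_c=x_1x_2+\lambda V_{nm}$. Then
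\[
W=\tfrac\lambda2\cos m\psi,\qquad\gamma=g_1\cos\theta+O(\lambda).
\]
Choose $s$ with $sg_1>0$, and a small $\lambda$ with $s\lambda>0$. The hypotheses of Theorem \ref{thm:closed} hold, and $\xi=0$ is a global maximum of $w$. Since $\cos\theta<0$ on $\Theta_R$, we have $M_0<0<s\gamma(0)$. The region $D_0\cap\{u>-s\gamma(0)\}$ is then a triangle, and $\Lambda_s\ge\gamma(0)^2/\kappa_0>0$.

\paragraph{Liouville rotation numbers.} Let $\nu_0$ be Liouville. Choose positive integers $n_k,m_k$ with $m_{k+1}\ge3m_k$ and $|m_k\nu_0-n_k|\le m_k^{-k}$. The series
\[
\sum_k\nu_0\,(m_k^2\nu_0^2-n_k^2)\,n_k^{-2}\,V_{n_km_k}
\]
converges with all derivatives on the projection of the tangent torus, and so extends to a smooth coupling. By \eqref{eq:gjk}, the formal solution of \eqref{eq:coh} is $\sum_k\cos m_k\theta$, which is not in $L^2$. Herman \cite{Herman} proved that if $f\in L^2$ has a lacunary Fourier series and \eqref{eq:coh} has a measurable solution, then it has an $L^2$ solution. Hence Theorem \ref{thm:lin}(d) applies, and $|\HT(\eps)|=o(|\eps|)$ for both signs.

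\end{document}
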